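\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label=(\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand\Q{\mathcal{Q}}

\title{Large $2k$-Connected Graphs with\\ $(2+o(1))kn$ Edges are $k$-Linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thomas and Wollan proved that every $2k$-connected graph with $n$ vertices and $5kn$ edges is $k$-linked. They conjectured that the coefficient $5k$ can be lowered to $2k-1$, which would be best possible. We prove this conjecture asymptotically: for every $k$ and all sufficiently large $n$, the coefficient $2k+O(k^{2/3}\log k)$ suffices.
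\end{abstract}

\textbf{Keywords:} graph linkages; connectivity; extremal functions; $k$-ordered graphs

\section{Introduction}
A set $X$ of $2k$ vertices is \textit{linked} in a graph if, however $X$ is partitioned into pairs, the pairs can be joined by $k$ disjoint paths. A graph on at least $2k$ vertices is \textit{$k$-linked} if all such sets are linked. Linkages are the standard way to route paths and cycles through specified vertices. For instance, McCarty, Wang, and Yu \cite{MWY} determined the connectivity that forces a cycle through four vertices in a given order, and for more vertices they rely on bounds for linkages.

Those bounds come from counting edges. Robertson and Seymour \cite{RS} showed that a $2k$-connected graph with a $K_{3k}$ minor is $k$-linked, so connectivity $2k$ is enough once a graph has sufficiently many edges. The question is how many. Bollob\'as and Thomason \cite{BT} obtained the first bound that is linear in $k$, and the best published bound for general $k$ that we know of is the following.

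\begin{theorem}\cite{TW05}
Every $2k$-connected graph with $n$ vertices and at least $5kn$ edges is $k$-linked.
\end{theorem}

Thomas and Wollan also proposed an exact answer.

\begin{conjecture}\cite{TW08}\label{conj}
For every $k$ and all sufficiently large $n$, every $2k$-connected graph with $n$ vertices and at least $(2k-1)n-k(3k+1)/2+1$ edges is $k$-linked.
\end{conjecture}

The case $k=2$ follows from the Two Paths Theorem \cite{Jung, Seymour, Thomassen}, and the case $k=3$ is the main result of \cite{TW08}. To see that the coefficient $2k-1$ is needed, delete an edge from a large $5$-connected plane triangulation and add $2k-4$ vertices adjacent to everything. This graph is $2k$-connected and has $(2k-1)n-O(k^2)$ edges. There is no linkage if the new vertices are paired with each other and the vertices of the face of length four are paired crosswise.

Our main result shows that Conjecture~\ref{conj} is asymptotically true.

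\begin{theorem}\label{main}
There is an absolute constant $C$ so that, for every $k$ and all sufficiently large $n$, every $2k$-connected graph with $n$ vertices and at least
\[\bigl(2k+Ck^{2/3}\ln (k+1)\bigr)n\]
edges is $k$-linked.
\end{theorem}

In particular, these graphs are $k$-ordered. The proof uses connectivity only between single vertices and the set $X$ to be linked.

Two neighboring lines of work should be mentioned. Thomassen conjectured that large $(2k+2)$-connected graphs are $k$-linked, and Fr\"ohlich \textit{et al.} \cite{Frohlich} proved this conclusion for large $(2k+3)$-connected graphs of bounded tree-width. Such statements do not apply at connectivity $2k$, where the paths may have to use every vertex of each cut in a long sequence. Sharp edge bounds for \emph{two} disjoint connected subgraphs with any number of roots were found by Du, Li, Xie, and Yu \cite{DLXY} and by Tang, Liu, and Hong \cite{TLH}.

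\subsection*{Proof Overview}
The earlier linear bounds are proved by contracting edges. Near $2kn$ edges, a contraction can hide a dense but unlinked subgraph behind a small cut. We therefore work with subgraphs only, and use induction on $k$.

Section~\ref{dense} provides highly connected subgraphs in which all shortest paths are short. In Sections~\ref{nodes} and \ref{finding} we define and find ``nodes'', which remain dense no matter where $2k$ paths enter them. Deleting two entry points from a node for $k$ gives a node for $k-1$. In Section~\ref{nested} we place one node inside another, behind a cut of size exactly $2k$, so that a dense subgraph is left outside. Repeating this gives a long chain of dense regions leading from $X$ to a node.

Section~\ref{switching} is the heart of the paper. It shows that a dense region lets us either permute $k$ of the $2k$ paths that cross it, or bring two paired paths together. In Section~\ref{final} we combine many regions, as in \cite{BKMM, Frohlich}. In the first case Menger's Theorem then completes the linkage, and in the second case induction does.

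\subsection*{Notation}
Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. A \textit{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \textit{separator} is $A\cap B$, and its \textit{order} is $|A\cap B|$.

An \textit{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last; it may be a single vertex. We often use Menger's Theorem in augmenting form \cite{Perfect}: if $m$ disjoint $A$--$B$ paths exist, then any smaller family can be \textit{augmented} to $m$ disjoint $A$--$B$ paths whose ends include the old ends.

When $k$ is understood, a vertex $v$ is \textit{anchored} to a set $T$ if $v\in T$, or there are $2k$ paths from $v$ to $T$ that share only $v$. We call these paths \textit{legs}. A vertex is not anchored to $T$ exactly when it lies in a connected set $B$ with $B\cap T=\emptyset$ and $|N(B)|<2k$. Hence an unanchored vertex has fewer than $2k$ anchored neighbors. Throughout, $r:=k^{2/3}\ln k$.

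\section{Dense Subgraphs}\label{dense}
We begin with three known results about clique minors.

\begin{theorem}\cite[Section 5]{RS}\label{RS}
Let $X$ be a set of $2k$ vertices in a graph with a $K_{3k}$ minor. If no separation $(A,B)$ of order less than $2k$ has $X\subseteq A$ and a branch set in $B\setminus A$, then $X$ is linked.
\end{theorem}

\begin{theorem}\cite{Mader67}\label{mader}
For every $k$ there is $c_k$ so that every graph $G$ with no $K_{3k}$ minor has $e(G)\le c_k|G|$.
\end{theorem}

\begin{theorem}\cite{AST}\label{AST}
Let $G$ be an $n$-vertex graph with no $K_{3k}$ minor.
\begin{enumerate}
\item There is a separation $(A,B)$ of order at most $(3k)^{3/2}\sqrt n$ with $|A\setminus B|,|B\setminus A|\le 2n/3$.
\item For every $\delta>0$ there are disjoint, pairwise non-adjacent sets $V_1,V_2,\ldots$ covering all but $\delta n$ vertices, so that $\sum_i|N(V_i)|\le\delta n$ and each $|V_i\cup N(V_i)|$ is bounded in terms of $k$ and $\delta$.
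\end{enumerate}
\end{theorem}

Part (ii) is the standard consequence of applying (i) recursively, as in \cite{Frederickson}. The next lemma combines Mader's argument for highly connected subgraphs \cite{Mader72} with the expander argument of Koml\'os and Szemer\'edi \cite{KS}.

\begin{lemma}\label{core}
Let $k$ be sufficiently large, let $k\le D\le 2k+10r$, and let $0\le c\le D^2/2$. Let $J$ be a graph with no $K_{3k}$ minor, $|J|\ge D$, and $e(J)>(D+r)|J|-c$. Then $J$ has a subgraph $H$ so that
\begin{enumerate}
\item $e(H)>D|H|-c$, $\delta(H)>D$, and $|H|\le k^4$,
\item every vertex cut of $H$ has more than $c/(D+r)$ vertices, and
\item if $|Y|\le D-r$ and $H'$ is obtained from $H-Y$ by adding any set of edges, then any two vertices in one component of $H'$ are joined by a path of $H'$ with at most $r/100$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(n):=r(1-1/\ln n)$. Choose $H\subseteq J$ with $n:=|H|$ minimum subject to $n\ge D$ and $e(H)>(D+g(n))n-c$. Then $n\ge D+1$, since otherwise $e(H)<Dn/2\le Dn-c$. Comparing $H$ with $H-v$ now shows that every vertex $v$ has degree more than $D$.

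Let $(A,B)$ be a separation of $H$ of order $\sigma$, with $A\setminus B$ and $B\setminus A$ non-empty. Both sides have more than $D$ vertices, so $e(H)\le (D+g(|A|))|A|+(D+g(n))|B|-2c$. Thus
\[(D+r)\sigma>c+\bigl(g(n)-g(|A|)\bigr)|A|.\]
This proves (ii). As $D+r\le 3k$, it also gives
\begin{equation}\label{expand}
\sigma>\frac{r|A|}{30k\ln^2n}\qquad\text{whenever }|A|\le 0.9n.
\end{equation}
If $n>k^4$, then the separation in Theorem~\ref{AST}(i) has $n/3\le|A|\le 0.9n$. So \eqref{expand} yields $\sqrt n/\ln^2n=O(k^{11/6})$, a contradiction. This proves (i).

For (iii), note that $\delta(H')>r$. If (iii) fails, then one component of $H'$ contains two disjoint balls of radius $\rho:=\lfloor r/300\rfloor$. One of them has at most $n/2$ vertices; let $B_i$ be the ball of radius $i$ with the same center. The neighborhoods of every third vertex on a shortest path are disjoint, so $|B_i|\ge ir/3$ for $i\le\rho$. In particular, $n/2+3k\le 0.9n$.

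Let $\alpha:=r/(480k\ln^2k)$. For $i<\rho$, applying \eqref{expand} to $(B_{i+1}\cup Y,V(H)\setminus B_i)$ gives $|B_{i+1}|\ge(1+\alpha)|B_i|-3k$. This is at least $(1+\alpha/2)|B_i|$ once $i\ge 18k/(\alpha r)$. Since $n\le k^4$, it follows that
\[\rho=O\Bigl(\frac{k}{\alpha r}+\frac{\ln k}{\alpha}\Bigr)=O(k^{2/3}),\]
a contradiction.
\end{proof}

\section{Nodes}\label{nodes}
\begin{definition}
Let $H$ be a graph and let $Z\subseteq V(H)$ with $|Z|\ge 2k$. A \textit{landing} is a subset of $Z$ of size $2k$, and $V(H)\setminus Z$ is the \textit{interior}. The pair $(H,Z)$ is a \textit{$(k,d)$-node of level $\ell$} if the following hold.
\begin{itemize}
\item[(N1)] For any two landings, at least $2k$ interior vertices are anchored to both.
\item[(N2)] If $\ell=0$, then for every landing $Y$ there is a set $A\subseteq V(H)\setminus Y$ of at least $2k(2k+d)$ vertices, all anchored to $Y$, so that at least $d|A|$ edges of $H[A\cup Y]$ have an end in $A$.
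\item[(N3)] If $\ell\ge1$, then for every landing $Y$ there are a set $W$ and at least $4k\cdot 2^{|W|}$ $(k,d)$-nodes $(H_i,Z_i)$ of level $\ell-1$, called \textit{children}, with the following properties. Each $H_i$ is an induced subgraph of $H$, and $V(H_i)\cap V(H_j)=W\subseteq Z_i$ for $i\ne j$. The interior of $H_i$ is disjoint from $Z$ and has no neighbor outside $H_i$. There are $2k$ disjoint $Y$--$Z_i$ paths in $H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{basic}
Let $(H,Z)$ be a $(k,d)$-node of level $\ell$.
\begin{enumerate}
\item Any two subsets of $Z$ of the same size $m\le 2k$ are joined by $m$ disjoint paths in $H$.
\item If $k\ge2$, $U\subseteq Z$, $|U|\le2$, and $0\le d'\le d-2$, then $(H-U,Z\setminus U)$ is a $(k-1,d')$-node of level $\ell$.
\item Suppose $H\subseteq G$, and $G$ has $2k$ disjoint $V(H)$--$T$ paths that start in $Z$. Then $H$ has a non-empty subgraph $J$ with $e(J)\ge(d-1)|J|$ whose vertices are all anchored to $T$ in $G$.
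\end{enumerate}
\end{lemma}
\begin{proof}
For (i), extend the two subsets to landings. Any set of fewer than $m$ vertices misses one of the vertices given by (N1), together with one of its legs to each subset. Now apply Menger's Theorem.

For (ii), extend each new landing $Y'$ to an old landing $Y\supseteq Y'\cup U$. Legs that end in $Y'$ avoid $U$, and so do the paths in (N3) that start in $Y'$. In (N2) we lose at most $2|A|$ edges. In (N3) we apply induction on $\ell$ to the children.

For (iii), let $Y$ be the set of first vertices of the paths. If $\ell\ge1$, prolong the paths to a child and use induction. If $\ell=0$, then the set $A$ from (N2) is anchored to $T$. Let $J$ be induced by $A$ and those vertices of $Y$ that are anchored to $T$. The other vertices of $Y$ have fewer than $2k$ neighbors in $A$. So $e(J)\ge d|A|-4k^2\ge(d-1)(|A|+2k)$.
\end{proof}

\section{Finding Nodes}\label{finding}
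This section is devoted to the following proposition. For $U\subseteq V(G)$, write $H_U:=G[U\cup N(U)]$.

\begin{proposition}\label{exists}
Let $k,d\ge1$ and $\ell\ge0$. Let $G$ be a sufficiently large graph with no $K_{3k}$ minor and $e(G)\ge(d+2)|G|$. Suppose every vertex is anchored to a set $X$ of size $2k$. Then $(H_U,N(U))$ is a $(k,d)$-node of level $\ell$ for some $U\subseteq V(G)\setminus X$.
\end{proposition}

Choose $M\subseteq V(G)$ to maximize $e(G[M])-(d+1)|M|$, and call its vertices \textit{marked}. Every $A\subseteq M$ is incident with at least $(d+1)|A|$ edges of $G[M]$. Also $e(G[M])\ge|G|$, so $|M|\ge|G|/c_k$. Write $m(U):=|M\cap U|$. A set $U\subseteq V(G)\setminus X$ is \textit{$(\eta,K)$-rich} if
\[m(U)\ge\eta|U|+K(|N(U)|+1).\]
For any $K$, the set $V(G)\setminus X$ is $(1/(2c_k),K)$-rich when $G$ is large. Every non-empty subset of $V(G)\setminus X$ has at least $2k$ neighbors. Below, $0<\eta\le1\le K$, and constants may depend on $k$ and $d$ but not on $G$.

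\begin{lemma}\label{divide}
For all $\eta$ and $K$ there is $s$ with the following property. For every $N$, if $K'\ge Ns+2K+1$, then every $(\eta,K')$-rich set $U$ contains $N$ disjoint, pairwise non-adjacent $(\eta/2,K)$-rich sets $U_i$ with $|H_{U_i}|\le s$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{AST}(ii) to $H_U$ with $\delta=\eta/(8K)$. Let $s$ be the resulting bound, and let the $U_i$ be the non-empty sets $V_i\cap U$. Then $\sum_i(|N(U_i)|+1)\le2(\delta|H_U|+|N(U)|)$. Hence
\begin{align*}
\sum_i\Bigl(m(U_i)-\frac\eta2|U_i|-K(|N(U_i)|+1)\Bigr)
&\ge m(U)-\frac\eta2|U|-3K\delta|H_U|-2K|N(U)|\\
&\ge m(U)-\eta|U|-(2K+1)|N(U)|\ \ge\ Ns.
\end{align*}
Each term on the left is at most $s$, so at least $N$ of them are positive.
\end{proof}

Given $U$ and a landing $Y\subseteq N(U)$, a \textit{pocket} is a maximal connected set $B\subseteq V(H_U)\setminus Y$ with fewer than $2k$ neighbors in $H_U$. The vertices in no pocket are anchored to $Y$ in $H_U$. Each vertex lies in at most $4^{2k}$ pockets: this is the bound on the number of important separators \cite{CLL, MR} between that vertex and a new vertex adjacent to $Y$. Every pocket meets $N(U)$, so there are at most $4^{2k}|N(U)|$ pockets.

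Let $\lambda:=4(2k+d)$. We call $U$ \textit{robust} if, for every landing, at most $m(U)/\lambda$ marked vertices of $U$ lie in pockets.

\begin{lemma}\label{robust}
There is $c\in(0,1)$ so that every $(\eta,K)$-rich set with $K\ge4k$ contains a robust $(c\eta,cK)$-rich set.
\end{lemma}
\begin{proof}
Let $\mu:=6k\cdot4^{2k}\lambda$ and $c:=\mu^{-6k-2}$, and define the increasing function
\[F(z,u):=\begin{cases}\mu^{z-6k-1}(K+\eta u)&\text{if }z\le6k,\\ K(z-4k)+\eta u&\text{if }z>6k.\end{cases}\]
Choose a minimal subset $U$ of the given set with $m(U)\ge F(|N(U)|,|U|)$. Then $U$ is $(c\eta,cK)$-rich. Write $Z:=N(U)$ and $z:=|Z|$.

Fix a landing and a pocket $B$ that meets $U$. Let $U_1:=U\cap B$ and $U_2:=U\setminus(B\cup N(B))$. These sets have at most $z_1:=|Z\cap B|+2k-1$ and $z_2:=|Z\setminus B|+2k-1$ neighbors, respectively. Since $B$ avoids the landing, $z_1<z$. So both sets are proper subsets of $U$, and $m(U_i)<F(z_i,|U_i|)$. If $z_1>6k$, then
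\[m(U)<F(z_1,|U_1|)+F(z_2,|U_2|)+2k\le F(z,|U|),\]
using $z_1<z$ when $z_2\le6k$ and $z_1+z_2=z+4k-2$ otherwise. This is a contradiction, so $z_1\le6k$.

If $z\le6k$, then $m(U_1)<m(U)/\mu$, and there are at most $6k\cdot4^{2k}$ pockets. If $z>6k$, then $m(U_1)<(K+\eta|U_1|)/\mu$, and the sum over all pockets is at most $4^{2k}(Kz+\eta|U|)/\mu\le3\cdot4^{2k}m(U)/\mu$. In both cases $U$ is robust.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exists}]
We show by induction on $\ell$ that, for every $\eta$ and all sufficiently large $K$, every $(\eta,K)$-rich set contains a suitable set. Take $U$ from Lemma~\ref{robust}, and write $Z:=N(U)$ and $m:=m(U)$. By choosing $K$ large, we make $m/(|Z|+1)$ as large as we like. Then (N1) follows from robustness. Fix a landing $Y$.

Suppose $\ell=0$. Let $A_0$ be the set of marked vertices of $U$ that are anchored to $Y$ in $H_U$, and obtain $A$ by adding the anchored vertices of $Z\setminus Y$. We have $|A_0|\ge m/2$ and $|Z|\le m/\lambda$. At most $2m/\lambda$ marked vertices of $H_U$ are unanchored, and each has fewer than $2k$ neighbors in $A_0$. So the number of edges counted in (N2) is at least $(d+1)|A_0|-4km/\lambda\ge d|A|$, as required.

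Suppose $\ell\ge1$. Obtain $U'$ from $U$ by deleting all pockets and their neighbors, and let $L:=2k\cdot4^{2k}$. Then $|N(U')|\le L|Z|$ and $m(U')\ge m-m/\lambda-L|Z|\ge m/2$. So $U'$ is $(c\eta/2,cK/(2L))$-rich. By Lemma~\ref{divide} and induction, $U'$ contains the disjoint, non-adjacent interiors of $N$ nodes of level $\ell-1$, each with at most $s$ vertices. Here $s$ does not depend on $K$, while $N$ tends to infinity with $K$.

By the Sunflower Lemma \cite{ER}, $4k\cdot2^s$ of these nodes have all their pairwise intersections equal to one set $W$. Their interior vertices are anchored to $Y$, which gives the paths in (N3).
\end{proof}

\section{Nested Nodes}\label{nested}
We now cut off one child by exactly $2k$ vertices, while keeping another child well connected outside of it.

\begin{proposition}\label{nest}
Let $(H,Z)$ be a $(k,d)$-node of level at least one, and let $X$ be a landing that is not linked in $H$. Then there are a child $(H',Z')$ and a landing $S\subseteq Z'$ so that $G:=H-(V(H')\setminus S)$ contains
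\begin{enumerate}
\item $2k$ disjoint $X$--$S$ paths, and
\item a non-empty subgraph $J$ with $e(J)\ge(d-1)|J|$ and no $K_{3k}$ minor, whose vertices are all anchored to $X\cup S$ in $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W$ and the children $(H_i,Z_i)$ be as in (N3) for $X$.

\begin{claim}
We have $|W|<2k$, and there are $|W|$ disjoint $X$--$W$ paths that meet at most $2k$ of the graphs $H_i-W$.
\end{claim}
\begin{proof}
Take $2k$ disjoint $X$--$\bigcup_iV(H_i)$ paths. Consider in turn the children $H_i$ for which some path ends in $H_i-W$. Let $W_0$ be the set of current ends in $W$, let $E$ be the set of ends in $H_i-W$, and let $m:=\min(|E|,|W\setminus W_0|)$. Apply Lemma~\ref{basic}(i) to $W_0$ together with $m$ vertices of $E$, and $W_0$ together with $m$ more vertices of $W$. This extends $m$ of the paths inside $H_i$ until they first meet $W$. We stop if $W$ is covered. In this way we get $\min(2k,|W|)$ disjoint $X$--$W$ paths that use at most $2k$ children.

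Suppose $|W|\ge2k$. By (N1), for each unused child, $H_i-W$ has a connected subgraph with $2k$ neighbors in $W$. For some $k+1$ unused children we can take the same set $W^*$ of $2k$ neighbors. Extend the paths to $W^*$ through one of these children, using Lemma~\ref{basic}(i). The other $k$ children link $W^*$. So $X$ is linked, a contradiction.
\end{proof}

Let $H_1$ and $H_2$ be unused children. Augment the paths of the claim to disjoint $X$--$V(H_1\cup H_2)$ paths $F_x$, for $x\in X$. Suppose that $b$ of them end in $H_1-W$ and $a$ of them end in $H_2-W$, so that $a+b+|W|=2k$. By symmetry we may assume $a\le b$.

By (N3), $H-W$ has a family $\Q$ of $a+b$ disjoint paths from $V(H_1)$ to $X\cup V(H_2)$, each meeting these sets only in its first and last vertex, respectively. Let $p$ be the number of these paths that end outside $H_2$, and let $E$ be the set of ends in $H_2$. Choose $\Q$ with $p$ maximum and, subject to this, with the fewest edges outside $\bigcup_xF_x$.

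\begin{claim}
There are disjoint $X$--$V(H_2)$ paths whose set of ends is $W\cup E$.
\end{claim}
\begin{proof}
Suppose $F_x$ ends in $H_1$ and no path of $\Q$ ends at $x$. Then $F_x$ is disjoint from $\Q$. For otherwise, we could redirect to $x$ the first path of $\Q$ that $F_x$ meets, contrary to the choice of $\Q$. If moreover $F_x$ ends in $H_1-W$, then $E=\emptyset$, as otherwise we could exchange $F_x$ for a path ending in $E$.

Let $W'$ be the set of ends in $W$ of those $F_x$ that meet $\Q$. We have shown that $p\ge|W'|$, and that $p\ge b+|W'|$ if $E\ne\emptyset$. In the latter case $|E|=a+b-p\le b$. So in either case $p\ge|W'|+|E|$.

Follow $|W'|+|E|$ of these $p$ paths from $X$ to $H_1$. By Lemma~\ref{basic}(i), continue them in $H_1-(W\setminus W')$ to $W'$ and to the first vertices of the paths of $\Q$ that end in $E$. Then continue along the latter paths. Adding the paths $F_x$ that end in $W\setminus W'$ proves the claim.
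\end{proof}

Augment these paths to $2k$ disjoint $X$--$V(H_2)$ paths, let $S$ be their set of ends, and let $H':=H_2$. Then (i) holds. Since $W\cup E\subseteq S$, the graph $G$ contains $H_1$ and $\Q$. So $\Q$ and the vertices of $W$ form $2k$ disjoint paths from $Z_1$ to $X\cup S$, and Lemma~\ref{basic}(iii) gives $J$.

It remains to show that $J$ has no $K_{3k}$ minor. Otherwise, by Theorem~\ref{RS}, $H$ has a separation $(A,B)$ of order less than $2k$ with $X\subseteq A$ and a branch set in $B\setminus A$. All branch sets then meet $B$, so $|V(J)\cap B|\ge3k$.

By (N1), some interior vertex of $H_2$ outside $A\cap B$ is anchored to $S$ in $H_2$. It is anchored to $X$ in $H$, so it lies in $A\setminus B$. Each of its legs to $S\setminus A$ therefore meets $A\cap B$ outside $G$. Thus $(A\cap B\cap V(G))\cup(S\setminus A)$ has fewer than $2k$ vertices. This set separates $B\cap V(G)$ from $X\cup S$ in $G$, so it contains $V(J)\cap B$, a contradiction.
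\end{proof}

\section{Switching and Joining}\label{switching}
Let $G$ be a graph, and let $X$ and $S$ be sets of $2k$ vertices. In this section a \textit{linkage} is a family of $2k$ disjoint $X$--$S$ paths. We call the vertices of $X$ \textit{terminals} and fix a partition of them into pairs $\{x,\bar x\}$. For $O\subseteq X$, let $\bar O:=\{\bar x:x\in O\}$.

\begin{definition}
Two terminals $x,y$ are \textit{joinable} if there are $2k-2$ disjoint $(X\setminus\{x,y\})$--$S$ paths and an $x$--$y$ path disjoint from them. They are \textit{switchable} if some $2k-2$ such paths can be completed to a linkage in two ways, so that the ends of the paths from $x$ and $y$ are interchanged. A \textit{class} is the vertex set of a component of the graph on $X$ in which switchable terminals are adjacent.
\end{definition}

Note that switchable terminals are joinable.

\begin{proposition}\label{region}
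Let $k$ be sufficiently large. Suppose that $G$ has a linkage, and a subgraph $J$ with $e(J)>(2k+10r)|J|$ and no $K_{3k}$ minor whose vertices are all anchored to $X\cup S$. Then there is a class $O$ so that
\begin{enumerate}
\item $O$ contains a pair, or
\item $|O|=k$, or
\item a terminal in $O$ is joinable to a terminal in $\bar O$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose not. Then every class has fewer than $k$ terminals, and no pair is joinable. By Lemma~\ref{core} with $c=0$, we may replace $J$ by a subgraph with $|J|\le k^4$ and $e(J)>(2k+9r)|J|$.

Choose a linkage $(P_x:x\in X)$ with the fewest vertices, and let $R$ be the graph obtained from $G$ by deleting it. The neighbors on $P_x$ of a vertex of $R$ lie among three consecutive vertices. If $P_x$ and $P_y$ are adjacent to each other or to a common component of $R$, then $x$ and $y$ are joinable. Hence:
\begin{itemize}
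\item[$(*)$] A component of $R$ is adjacent to at most $k$ of the paths. If it is adjacent to a path of a class $O$, then it is adjacent to at most $k-|O|$ paths outside $O$.
\end{itemize}
A vertex on a path of a class $O$ is \textit{doubled} if it has neighbors on both $P_y$ and $P_{\bar y}$ for some $y\notin O\cup\bar O$. All other vertices are \textit{plain}. We first show that much of the density of $J$ belongs to a single class.

\begin{claim}\label{count}
There are a class $O$, of size $a$ say, and a subgraph $J_O\subseteq J$ that avoids all $P_y$ with $y\notin O$, so that
\[e(J_O)>(k+a+4r)n_1+(2a+4r)n_2,\]
where $n_1$ and $n_2$ count the plain and doubled vertices of $J_O$. Moreover, every edge of $J_O\cap R$ lies in a $2$-connected subgraph of $R$ that is joined to some $P_x$, with $x\in O$, by two disjoint paths through $R$.
\end{claim}
\begin{proof}
We delete a few edges of $J$ and assign vertices to classes. The graph $J_O$ will consist of the vertices assigned to $O$ and the remaining edges between them. Every other remaining edge is charged to a vertex.

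\smallskip
\textit{Vertices of the linkage.} Assign $V(P_x)$ to the class $O$ of $x$, and let $y\notin O$. Two disjoint edges between $P_x$ and $P_y$ cannot occur in opposite orders on the two paths, since $x$ and $y$ are not switchable. So these edges can be listed in such a way that each has an end not used by the earlier ones. Charge each edge to such an end. There are no such edges if $y\in\bar O$. Thus a plain vertex of $P_x$ is charged at most $k-|O|$, and a doubled vertex at most $2(k-|O|)$.

\smallskip
\textit{Large parts.} Partition $V(J\cap R)$ as follows. While some part with at least seven vertices does not induce a $6$-connected subgraph of $J$, take a cut of size at most five in it. Split off a smallest component behind this cut as a new part, and delete its edges to the cut. Each vertex is split off at most $\log_2|J|$ times. A final part is \textit{large} if it has more than $r$ vertices. Delete all edges inside the other parts, and call their vertices \textit{loose}. So far we have deleted at most $r|J|$ edges.

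Say that $x$ is \textit{attached} to a large part $L$ if $J$ has at least $|L|+5$ edges between $L$ and $P_x$. After any two vertices of $L$ are deleted, these edges still do not form a star, so two of them are disjoint. Thus, if $x$ and $y$ are both attached, we can choose two disjoint edges to each of $P_x$ and $P_y$, with four distinct ends in $L$. Since $6$-connected graphs are $2$-linked \cite{Jung}, $x$ and $y$ are switchable. So all terminals attached to $L$ lie in one class, and if there are any, we assign $L$ to this class.

Suppose no terminal is attached to $L$. If $|L|\ge2k$, then there are $2k$ disjoint paths from $L$ to the linkage, as $L$ is anchored. By $(*)$, two of them end on the same $P_x$, and we assign $L$ to the class of $x$. If $|L|<2k$, we leave $L$ unassigned and charge it with all its incident edges, of which there are at most $k|L|+k(|L|+4)\le(2k+r)|L|$.

By $(*)$, a large part $L$ assigned to $O$ has at most $(k-|O|)(|L|+4)\le(k-|O|+r)|L|$ edges to paths outside $O$. We charge these to $L$ as well, and spread all charges evenly over $L$.

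\smallskip
\textit{Loose vertices.} For a loose vertex $v$, let $T_i(v)$ be the set of terminals $x$ such that $J$ has at least $i$ edges from $v$ to $P_x$. Let $\pi(v)$ be the number of $(x,y)\in T_3(v)\times T_2(v)$ with $x$ and $y$ in different classes.

For such $(x,y)$, the terminal $y$ and the middle neighbor $u$ of $v$ on $P_x$ determine $v$. Indeed, suppose that $v'\ne v$ has the same data. By symmetry, some neighbor $w'$ of $v'$ precedes some neighbor $w$ of $v$ on $P_y$. Let $u^-$ and $u^+$ be the vertices before and after $u$ on $P_x$. Then the paths $u^-vw$ and $w'v'u^+$ switch $x$ and $y$, a contradiction. Hence $\sum_v\pi(v)\le2k|J|$.

If $\pi(v)\ge r^2$, delete the at most $3k$ edges at $v$ and leave $v$ unassigned. This deletes at most $6k^2|J|/r^2\le r|J|$ edges in total. Of the other loose vertices, those with $|T_3(v)|\le r$ are left unassigned and charged with their at most $2k+r$ edges. For each remaining $v$, some class $O$ meeting $T_3(v)$ contains all but at most $r$ members of $T_2(v)$. Assign $v$ to $O$, and charge it with its edges to paths outside $O$. By $(*)$ there are at most $k-|O|+2r$ of these.

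\smallskip
More than $(2k+7r)|J|$ edges remain. An unassigned vertex is charged at most $2k+r$. A vertex assigned to $O$ is charged at most $k-|O|+2r$ if it is plain, and at most $2(k-|O|)$ if it is doubled. So some class satisfies the claim.
\end{proof}

Fix $O$, $a$, and $J_O$. Let $G_O:=G-\bigcup_{y\notin O}V(P_y)$, and let $S_O$ be the set of ends in $S$ of the paths of $O$. Let $D:=k+a+2r$.

\begin{claim}\label{findH}
$J_O$ has a subgraph $H$ with $\delta(H)>D$ and no cut of size at most $a+r/2$ that satisfies Lemma~\ref{core}(iii) for all sets $Y$ of size at most $2a+r$.
\end{claim}
\begin{proof}
Consider the separations $(A,B)$ of $G_O$ of order $a$ with $O\subseteq A$ and $S_O\subseteq B$. By submodularity they form a lattice. Let $(A_0,B_0),\ldots,(A_m,B_m)$ be a maximal chain, so that $A_0=O$ and $A_m=V(G_O)$. A vertex in the separator of any $(A,B)$ in the lattice also lies in some $A_i\cap B_i$. For otherwise, for a suitable $i$, we could insert the separation with first side $(A_{i-1}\cup A)\cap A_i$ into the chain.

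No $a$ disjoint $O$--$S_O$ paths in $G_O$ avoid a doubled vertex of $J_O$, since a pair could then be joined through that vertex. So every doubled vertex of $J_O$ lies in some $A_i\cap B_i$.

For $i\ge1$, let $J_i$ be the subgraph of $J_O$ induced on its vertices in $A_i\cap B_{i-1}$, and call those outside $A_{i-1}$ \textit{new}. The edges inside $O$ number at most $a$ per vertex. Every other edge of $J_O$ lies in some $J_i$ and has a new end there. So by Claim~\ref{count}, for some $i$, more than
\[(k+a+4r)b+(2a+4r)\beta\]
edges of $J_i$ have a new end, where $\beta\le a$ counts the new vertices in $B_i$ and $b$ counts the other new vertices. Then $|J_i|\ge D$, as otherwise there would be at most $Db+2a\beta$ such edges. Moreover,
\[(2a+4r)\beta\ge(D+r)(a+\beta)-D^2/2.\]
Indeed, this is linear in $\beta$. It holds for $\beta=0$ because $D\ge2a+2r$, and for $\beta=a$ because $(D-2a)^2\ge0$. Since $|J_i|\le a+\beta+b$, we get $e(J_i)>(D+r)|J_i|-D^2/2$. Now apply Lemma~\ref{core} with $c=D^2/2$, noting that $c/(D+r)\ge(D-r)/2\ge a+r/2$.
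\end{proof}

We will reach a contradiction by rerouting through $H$. A \textit{system} is a family of $a$ disjoint $O$--$S_O$ paths in the graph obtained from $G_O$ by making $V(H)$ a clique, so that each path meets $H$ in at most one vertex or in two consecutive vertices. A path of the latter kind is \textit{passing}, and its two vertices in $H$ are its \textit{entry} and \textit{exit}. For a given system, let $Y$ be the set of its vertices in $H$, and let $Y_0\subseteq Y$ consist of those on non-passing paths. A \textit{spoke} to a terminal $y\notin O$ is a $V(H)$--$V(P_y)$ path that avoids the system and the other paths $P_z$ with $z\notin O$.

\begin{claim}\label{reroute}
For every system with $j\ge1$ passing paths,
\begin{itemize}
\item[(a)] there is no spoke to a terminal in $\bar O$,
\item[(b)] no terminal has two disjoint spokes, and
\item[(c)] for $y\notin O\cup\bar O$, no path from $P_y$ to $P_{\bar y}$ has all its internal vertices in $G_O$ and outside the system.
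\end{itemize}
\end{claim}
\begin{proof}
We have $|Y_0|\le a-j$. So by Claim~\ref{findH}:
\begin{itemize}
\item[$(\dagger)$] If $|U|\le r/4$, then any two sets of $j'\le j$ vertices of $H-U-Y_0$ are joined by $j'$ disjoint paths in that graph.
\end{itemize}
Call a path \textit{short} if it has at most $r/100+2$ vertices.

Suppose (a) fails. By the connectivity of $H$, the first vertex of the spoke is joined in $H$ to an entry by a path that avoids the rest of $Y$. By Claim~\ref{findH} we can make this path short. By $(\dagger)$, the other entries can be joined to exits while avoiding it. So a terminal in $\bar O$ is joinable to one in $O$, a contradiction.

Suppose (c) fails. Add an edge to $H-Y$ between any two of its vertices that are joined by a path of $G_O$ that avoids the system and is internally disjoint from $H$. Applying Claim~\ref{findH} to this graph, we can choose the path in (c) with at most $r/100$ vertices in $H$. By $(\dagger)$, $y$ and $\bar y$ are joinable, a contradiction.

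Suppose (b) fails for $y$. Let the spokes start at $b_1$ and $b_2$, where the spoke from $b_1$ ends closer to $y$ on $P_y$. We send $y$ into $H$ along the first spoke, and use the second spoke and the rest of $P_y$ as one more way out. Let $I$ be the set of the $j$ entries, and let $E$ consist of $b_2$ and the $j$ exits.

The component of $H-Y-b_2$ containing $b_1$ has minimum degree more than $r$, so it has a cycle of length at least four. Keep three consecutive edges of this cycle and replace the rest by a short path, to obtain a cycle $K$ of length at least four. Join $b_1$ to $K$ by a short path in the same component, meeting $K$ only in a vertex $v_1$. Let $v_1,v_2,v_3,v_4$ be consecutive on $K$.

Now join in turn $v_3$ to $I$, $v_2$ to $E$, and $v_4$ to another vertex of $E$, by short paths of $H$ whose interiors avoid $Y$, $b_2$, and all vertices used so far. At each step at most $a+1+r/10$ vertices outside the target set are forbidden. So the path exists, and it can be shortened by Claim~\ref{findH}. By $(\dagger)$, the other $j-1$ vertices of $I$ can then be joined to the other $j-1$ vertices of $E$.

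Along $K$ we can join either $v_1$ to $v_2$ and $v_3$ to $v_4$, or $v_1$ to $v_4$ and $v_3$ to $v_2$. So $y$ is switchable with a terminal in $O$, a contradiction.
\end{proof}

Observe that a non-passing path $P$ of a system can be made passing if there are two disjoint $V(H)$--$V(P)$ paths in $G_O$ that avoid the rest of the system. (If $P$ meets $H$, take that vertex as one of the two paths.)

Shortcutting the paths of $O$ across $H$ gives a system. If none of its paths is passing, then $H$ has at most $a$ vertices on the linkage, and so $H$ has an edge in $R$. The last part of Claim~\ref{count} then gives two paths as in the observation. So the maximum number $j$ of passing paths in a system is at least one. Fix a system attaining it.

Let $T$ consist of $X\cup S$, the vertices of the non-passing paths, and the vertices of all $P_y$ with $y\notin O$. The $2j$ halves of the passing paths and the vertices of $Y_0$ are disjoint $V(H)$--$T$ paths in $G$. Augment them to a maximum family $\Q$. Call a path of $\Q$ \textit{main} if it ends at an end of a passing path. The $2j$ main paths and the non-passing paths again form a system.

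By the choice of $j$ and Claim~\ref{reroute}(a),(b), the other paths of $\Q$ end on distinct paths, and none ends on a path of $\bar O$. Hence
\begin{equation}\label{tight}
|\Q|\le2j+(a-j)+2(k-a)=2k-(a-j).
\end{equation}
Let $\Sigma$ be a set of $|\Q|$ vertices that separates $V(H)$ from $T$, and let $\Sigma_0$ consist of its $2j$ vertices on main paths. Let $G_1$ be the subgraph induced by $\Sigma$ and the components of $G-\Sigma$ that meet $H$. Each path of $\Q$ meets $\Sigma$ once, and its \textit{tail}, from $\Sigma$ to $T$, meets $G_1$ only in its first vertex. So any $2j$ disjoint $\Sigma_0$--$V(H)$ paths in $G_1-(T\setminus\Sigma_0)$, together with their tails and the non-passing paths, form a system. We call such a system \textit{inner}.

\begin{claim}\label{big}
For every inner system, every component $L$ of $H-Y$ has at least two vertices outside $\Sigma$.
\end{claim}
\begin{proof}
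Otherwise, since $\delta(H)>k+a+2r$, more than $k+a-2j-|Y_0|$ vertices of $L$ lie in $\Sigma$. None of them is in $\Sigma_0$, as $\Sigma_0\cap V(H)\subseteq Y$. At most $a-j-|Y_0|$ of their tails end on non-passing paths. So more than $k-j\ge k-a$ of their tails end on distinct paths $P_y$ with $y\notin O\cup\bar O$. Two of these paths belong to a pair, contradicting Claim~\ref{reroute}(c).
\end{proof}

In particular, $H$ has a vertex outside $\Sigma$. Every such vertex has $2k$ legs to $X\cup S\subseteq T$. So $|\Sigma|=2k$, and every vertex of $H-\Sigma$ is anchored to $\Sigma$ in $G_1$. By \eqref{tight}, $j=a$, and some path of $\Q$ ends on each $P_y$ with $y\notin O\cup\bar O$. Since $a<k$, there is such a pair $y,\bar y$. Let $s,t\in\Sigma$ be the vertices whose tails end on $P_y$ and $P_{\bar y}$.

Obtain $G_2$ from $G_1$ by deleting the vertices of $T\setminus(\Sigma_0\cup\{s,t\})$. Following a device used in \cite{DLXY, TLH}, choose a maximal connected set $B$ in $G_2$ so that $s\in B$ and $G_2-B$ has $2a+1$ disjoint $(\Sigma_0\cup\{t\})$--$(V(H)\setminus B)$ paths. The set $\{s\}$ has this property. Fix such paths for $B$. Those from $\Sigma_0$ define an inner system, and the one from $t$ ends in a component $L$ of $H-Y$. By Claim~\ref{reroute}(c), $L$ is disjoint from $B$. By Claim~\ref{big}, $L$ has a vertex $v$ that is neither in $\Sigma$ nor on the fixed paths.

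Call a vertex \textit{critical} if it lies in a set of size $2a+1$ that separates $\Sigma_0\cup\{t\}$ from $V(H)\setminus B$ in $G_2-B$. The vertices of $\Sigma_0\cup\{t\}$ are critical. By the maximality of $B$, so are all neighbors of $B$ in $G_2$. By submodularity, the separating set $\Sigma'$ of size $2a+1$ closest to $V(H)\setminus B$ separates $V(H)\setminus B$ from all critical vertices in $G_2-B$. Also $v\notin\Sigma'$, since $\Sigma'$ lies on the fixed paths.

But $v$ has $2a+2$ legs to $\Sigma_0\cup\{s,t\}$ in $G_2$, and each reaches a critical vertex without first entering $B$. So each of them meets $\Sigma'$. This contradiction completes the proof of Proposition~\ref{region}.
\end{proof}

\section{Permutations and Proof of Theorem \ref{main}}\label{final}
Choose $k_0\ge1$ so that Proposition~\ref{region} holds for all $k>k_0$. Let
\[d_k:=2k+\lceil C_0k^{2/3}\ln(k+1)\rceil,\]
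where $C_0\ge12$ is large enough that $d_k-1>c_k$ for all $k\le k_0$. Note that $d_{k-1}\le d_k-2$.

\begin{proposition}\label{linkedNode}
For every $k$ there is $\ell_k$ so that, in every $(k,d_k)$-node $(H,Z)$ of level $\ell_k$, every landing $X$ is linked.
\end{proposition}
\begin{proof}
For $k\le k_0$, take $\ell_k=0$. By Lemma~\ref{basic}(iii) and Theorem~\ref{mader}, $H$ has a $K_{3k}$ minor whose vertices are anchored to $X$. So Theorem~\ref{RS} applies.

Let $k>k_0$, let $N$ be large in terms of $k$, and let $\ell_k:=\ell_{k-1}+N$. Suppose that some pairing of $X$ cannot be linked. Starting with $H^0:=H$ and $S_0:=X$, apply Proposition~\ref{nest} $N$ times. We obtain nodes $H^0\supseteq H^1\supseteq\cdots\supseteq H^N$ with landings $S_i$. This is possible because if $S_i$ were linked in $H^i$, then $X$ would be linked in $H$. Each graph $G_i:=H^{i-1}-(V(H^i)\setminus S_i)$, with the sets $S_{i-1}$ and $S_i$, satisfies the hypotheses of Proposition~\ref{region}. It meets $H^i$ only in $S_i$.

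Fix a linkage in each $G_i$, and use these linkages to identify every $S_i$ with $X$. The linkages of $G_i$ then induce a set of permutations of $X$ that contains the identity. Since $N$ is large, some $(2k)!+1$ of the graphs $G_i$ have the same set $\Pi$ of permutations, the same switchable terminals, and the same joinable terminals. Let $G_m$ be the last of them.

Every element of the group generated by $\Pi$ is a product of $(2k)!$ elements of $\Pi$. If $x$ and $y$ are switchable, then two elements of $\Pi$ differ by the transposition of $x$ and $y$, so the group contains this transposition. Therefore, for any class $O$, we can route $X$ to $S_{m-1}$ so as to perform any permutation of $O$ while fixing the other terminals. Take $O$ from Proposition~\ref{region}, applied to $G_m$.

First suppose that $O$ contains a pair, or that a terminal in $O$ is joinable to one in $\bar O$. In the former case, permute $O$ so that the pair arrives at two switchable terminals. Otherwise, if $x\in O$ is joinable to $y\in\bar O$, move $\bar y$ to $x$. Either way, we can join one pair in $G_m$ while the other $2k-2$ paths reach $S_m$. Continue these along the fixed linkages to $S_N$, and let $U$ be the set of the two vertices of $S_N$ that they miss. The joined pair meets $H^N$ only inside $U$. By Lemma~\ref{basic}(ii) and induction, $S_N\setminus U$ is linked in $H^N-U$. So the pairing can be linked, a contradiction.

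Thus $O$ contains exactly one terminal of each pair. By Lemma~\ref{basic}(i), $H^N$ has $k$ disjoint paths between the halves of $S_N$ identified with $O$ and $\bar O$. They define a bijection from $O$ to $\bar O$. Permute $O$ so that each $x\in O$ arrives at the path leading to $\bar x$, and continue to $S_N$ along the fixed linkages. This links the pairing, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C:=C_0+5$, so that the graph $G$ has at least $(d_k+2)|G|$ edges. Let $X$ be a set of $2k$ vertices. Every vertex is anchored to $X$, since $G$ is $2k$-connected. By Theorem~\ref{RS}, we may assume that $G$ has no $K_{3k}$ minor. By Proposition~\ref{exists}, there is $U\subseteq V(G)\setminus X$ so that $(H_U,N(U))$ is a $(k,d_k)$-node of level $\ell_k$. The legs of a vertex of $U$ contain $2k$ disjoint $X$--$V(H_U)$ paths. Their ends form a landing, which is linked in $H_U$ by Proposition~\ref{linkedNode}. Hence $X$ is linked in $G$.
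\end{proof}

\section{Concluding Remarks}
We have not proved the exact bound in Conjecture~\ref{conj}. The induction itself costs only two edges per vertex for each pair, as the conjecture predicts. The main source of the error term is Lemma~\ref{core}, which needs spare density to make paths so short that deleting them does not harm the connectivity of $H$. A way to delete long paths from $H$ would be the natural next step towards a coefficient of $2k+O(1)$.

Our proof also needs $n$ to be very large in terms of $k$. For this reason it gives no new bound on the connectivity that makes \emph{every} graph $k$-linked or $k$-ordered.

\begin{problem}
Does Theorem~\ref{main} hold without the assumption that $n$ is large?
\end{problem}

\end{document}
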